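\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A finite energy construction of\\ higher dimensional Scherk's hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F. Pacard proved that, for $n\geq 3$ and $1\leq m\leq n-1$, two copies of $\R^{n-m}\times T^m$ can be joined by a small catenoidal neck to form an embedded minimal hypersurface. We give a short proof of this theorem. The flux at infinity is prescribed in advance, so that the remaining correction has finite Dirichlet energy. It is then found with one linear estimate and one contraction, for all $m$ and all flat tori at once. No weighted space and no matching of Cauchy data is needed.
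\end{abstract}

\section{Introduction}

Scherk's singly periodic minimal surfaces in $\R^3$ are given, for $\e\in(0,\pi/2)$, by the equation
\[
(\cos \e)^2 \cosh \left( \frac{x_1}{\cos \e}\right) - (\sin \e)^2 \cosh \left( \frac{z}{\sin \e}\right) = \cos x_2 .
\]
Modulo its period, each of them is embedded and has four planar ends. When $\e$ is small, it looks like two almost horizontal sheets joined by a catenoid whose size is of order $\e$. F. Pacard \cite{Pac} showed that this picture persists in all higher dimensions, and the purpose of this paper is to give a simpler proof of his result.

\medskip

Two objects enter the statement. The first is the unit $n$-catenoid $C_1\subset\R^{n+1}$, the minimal hypersurface parameterized on $\R\times S^{n-1}$ by
\[
X_0(s,\theta):=(\varphi(s)\,\theta,\psi(s)),\qquad
\varphi^{n-1}(s)=\cosh((n-1)s),\qquad \psi(s)=\int_0^s\varphi^{2-n}.
\]
For $n\geq3$ its ends have finite heights $\pm c_\infty$, where $c_\infty:=\psi(+\infty)$. The second is a flat torus $T^m=\R^m/\Lambda$, normalized by $\vol(T^m)=\vol(S^m)$. We write $O(\Lambda)$ for the group of linear isometries of $\R^m$ which preserve the lattice $\Lambda$.

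\begin{theorem}\label{th:1}
Let $n\geq3$ and $1\leq m\leq n-1$, and let $T^m$ be any normalized flat torus. There are $\e_0>0$ and a continuous family $(S_\e)_{\e\in(0,\e_0)}$ of connected minimal hypersurfaces of $\R^{n-m}\times T^m\times\R$ with the following properties.
\begin{enumerate}
\item[(i)] $S_\e$ is properly embedded and is invariant under
\[
\mathfrak G:=O(n-m)\times O(\Lambda)\times\{\pm1\}.
\]
\item[(ii)] Away from the origin, $S_\e$ converges smoothly on compact sets to two copies of $\R^{n-m}\times T^m\times\{0\}$ as $\e\to0$.
\item[(iii)] There are $c_\e>0$ and $d_\e>0$ such that, outside a compact set, $S_\e$ consists of normal graphs over the ends of
\[
V_\e^\pm:=\{(x_1,x_2,z)\ :\ z=\pm(c_\e\,\zeta_m(x_1)+d_\e)\}.
\]
Here $\zeta_{n-1}(y)=|y|$, $\zeta_{n-2}(y)=\log|y|$ and $\zeta_m=0$ for $m\leq n-3$. The graphing functions decay exponentially in $|x_1|$ if $m=n-1$, and polynomially if $m\leq n-2$. If $m=n-1$, then
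\begin{equation}\label{eq:slope}
\lim_{\e\to0}\frac{c_\e}{\e^{n-1}}=\frac12 .
\end{equation}
\item[(iv)] $\e^{-1}S_\e$ converges smoothly on compact sets to $C_1$ as $\e\to0$.
\end{enumerate}
\end{theorem}

This is Theorem 1 of \cite{Pac}, with two points of wording corrected. First, the symmetry is stated there with the group $\mathfrak D_m$ of diagonal matrices with entries $\pm1$ in place of $O(\Lambda)$. That group acts on $T^m$ only when it preserves $\Lambda$, and it is then contained in $O(\Lambda)$. Our proof needs only $-I_m\in O(\Lambda)$, which holds for every lattice. Second, \cite{Pac} speaks of four ends. The sets $V_\e^\pm$, and hence $S_\e$, have four ends in total when $m=n-1$, and two otherwise.

The proof gives somewhat more. For every $m$, the ends are exponentially asymptotic to explicit minimal graphs, see (\ref{eq:ends}), and $d_\e=c_\infty\e+\cO(\e^{n/2})$. When $m=n-1$, the sine of the angle between the ends and the horizontal is exactly $\e^{n-1}/2$.

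\medskip

Let us describe the method. In \cite{Pac}, the neck and its complement are treated separately. Each requires a linear theory in weighted H\"older spaces, which on the complement depends on $n-m$, and each yields an infinite dimensional family of minimal hypersurfaces with boundary. A third nonlinear problem then matches their Cauchy data.

Here we work at the scale of the neck, and attach to the catenoid explicit ends which carry \emph{exactly the same vertical flux}. The error then has integral zero, so Poincar\'e's inequality makes it small as a functional on the functions of finite Dirichlet energy. We solve the equation in this Hilbert space, \emph{constants included}. The linearized operator is the identity plus a compact operator which only sees a fixed piece of the catenoid, so no linear analysis is needed on the ends. Testing against the constant $1$ rules out the Jacobi field of dilations, which is the only obstruction left by the symmetries. Testing against a cutoff of the solution gives its decay.

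\medskip

The geometric picture comes from \cite{Pac}. So do the use of the explicit Jacobi fields of $C_1$ (see also \cite{FP}) and the familiar device of proving uniform estimates by contradiction. Later constructions with $n$-catenoids include those of S. Kaabachi and F. Pacard \cite{KP} and of C. De Lellis, J. Hirsch, Z. Lihn and L. Spolaor \cite{DHLS}, both carried out in weighted spaces. Our transverse field $Z$ is the one used in \cite{DHLS}, and is a variant of the one in \cite{Pac}. Unweighted integral norms appear in D. Joyce's desingularization of special Lagrangian submanifolds \cite{Joy}, and our decay argument is the hole filling technique of K.-O. Widman \cite{Wid}. Finally, J. Choe and J. Hoppe \cite{CH} have built Scherk type hypersurfaces by solving a Dirichlet problem and reflecting. Their lattices are rectangular and their four ended examples are asymptotic to orthogonal hyperplanes, so that construction does not yield Theorem~\ref{th:1}.

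\section{Definitions and notations}

{\bf Notations~:} We set $k:=n-m$ and
\[
Y_\e:=\R^k\times(\R^m/\e^{-1}\Lambda).
\]
For $x=(x_1,x_2)\in Y_\e$, we write $r$ for the distance from $x$ to the origin and $r_1:=|x_1|$. Let $P\subset\R^m$ be the Voronoi cell of $\Lambda$ at $0$, which is a convex fundamental domain. We fix $\rho\in(0,1/2)$ such that $P$ contains the ball of radius $3\rho$ about $0$, and we always assume that $\e$ is small, in particular that $\e<\rho/10$. We also fix $\alpha\in(0,1)$ and a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

The letter $c$ denotes positive constants which do not depend on $\e$. The flat gradient is $D$ and the gradient on a hypersurface is $\nabla$. H\"older seminorms are taken over pairs of points at distance at most $1$. The word \emph{invariant} refers to the compact group $\mathfrak G$, which contains the maps $(x,z)\mapsto(-x,z)$ and $(x,z)\mapsto(x,-z)$.

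\medskip

{\bf Flux~:} The graph of $u$ is minimal if and only if $\dv a(Du)=0$, where
\[
a(\xi):=\frac{\xi}{\sqrt{1+|\xi|^2}} .
\]
By the flux of $u$ through a hypersurface of $Y_\e$ we mean that of $a(Du)$.

\medskip

{\bf Classical results~:} Besides the variation formulas for area, Poincar\'e's inequality, Rellich's theorem and the Fredholm alternative, we use the following facts.
\begin{enumerate}
\item[(A)] Let $w\in H^1(B)$ be a weak solution of $\dv(MDw)+bw=\dv f_1-f_0$ in a ball $B$, where $M\in\cC^{0,\alpha}$ is uniformly elliptic and $b$ is bounded. On the concentric ball $B'$ of half the radius,
\[
\|w\|_{\cC^{1,\alpha}(B')}\leq c\,\big(\|w\|_{L^2(B)}+\|f_0\|_{L^\infty(B)}+\|f_1\|_{\cC^{0,\alpha}(B)}\big),
\]
where $c$ depends only on $n$, $\alpha$, the radius and the bounds on the coefficients \cite[Theorem 8.17 and \S 8.11]{GT}. By difference quotients and Schauder's estimates, it follows that $\cC^{1,\alpha}$ weak solutions of a smooth elliptic Euler--Lagrange equation are smooth, with interior bounds.
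\item[(B)] If $\Omega\subset\R^n$ is a bounded convex domain and $w$ is Lipschitz on $\Omega$ with mean $w_\Omega$, then \cite[Lemma 7.16]{GT}
\[
|w(x)-w_\Omega|\leq\frac{(\operatorname{diam}\Omega)^n}{n\vol(\Omega)}\int_\Omega|x-y|^{1-n}\,|Dw(y)|\,dy\qquad\text{for } x\in\Omega .
\]
\end{enumerate}

\section{Minimal hypersurfaces close to an extended $n$-catenoid}

\subsection{The $n$-catenoid and its extension}

The metric of $C_1$ is $\varphi^2(ds^2+d\theta^2)$, a unit normal is $N_0:=(-\varphi^{1-n}\theta,\varphi'/\varphi)$, and the Jacobi operator is
\[
J=\varphi^{-n}\left(\del_s(\varphi^{n-2}\del_s)+\varphi^{n-2}\Delta_{S^{n-1}}+n(n-1)\,\varphi^{-n}\right).
\]
The upper half of $C_1$ is the graph of
\[
u_0(r):=\int_1^r\frac{d\tau}{\sqrt{\tau^{2n-2}-1}}=c_\infty+\cO(r^{2-n}).
\]
Since $a(Du_0)=r^{1-n}\del_r$, the flux of $u_0$ through spheres about the origin is $\vol(S^{n-1})$.

The ends will be modeled on the analogous solution in $k$ variables. With the convention $\vol(S^0)=2$, we set
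\begin{equation}\label{eq:U}
U_\e(t):=\int_1^t\frac{\beta\,d\tau}{\sqrt{\tau^{2k-2}-\beta^2}},\qquad
\beta:=\frac{\vol(S^{n-1})}{\vol(S^{k-1})\vol(T^m)}\,\e^{n-1},
\end{equation}
and we define, on $\{r\geq4\}\subset Y_\e$,
\[
u_\e:=c_\infty+\big(1-\chi(\e r/\rho)\big)\,(u_0-c_\infty)+\chi(\e r_1)\,\e^{-1}\,U_\e(\e r_1).
\]
Then $u_\e=u_0$ for $r\leq\rho/\e$, we have $u_\e\geq u_0(4)>0$ everywhere, and
\begin{equation}\label{eq:ue}
|D^ju_\e|\leq c_j\,\e^{n-2+j}\qquad\text{for } r\geq\rho/\e\text{ and } j\geq1 .
\end{equation}
For $r_1\geq2/\e$ the field $a(Du_\e)=\beta\,(\e r_1)^{1-k}\del_{r_1}$ is divergence free. Its flux through $\{r_1=2/\e\}$ is
\begin{equation}\label{eq:flux}
\beta\,\e^{1-k}\vol(S^{k-1})\,\e^{-m}\vol(T^m)=\vol(S^{n-1}),
\end{equation}
which explains the choice of $\beta$.

Let $K:=C_1\cap\{r\leq4\}$, and let $\Sigma_\e\subset Y_\e\times\R$ be the union of $K$ and of the graphs of $\pm u_\e$, which we call the two sheets. This is a smooth, connected, invariant hypersurface, which coincides with $C_1$ for $r\leq\rho/\e$. By (\ref{eq:ue}), it has bounded geometry uniformly in $\e$, and the metric of each sheet is uniformly equivalent to the flat one. Integrals and norms are taken over $\Sigma_\e$ unless otherwise indicated.

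\subsection{The mean curvature operator}

We deform $\Sigma_\e$ along the invariant vector field
\[
Z:=\big(1-\chi(r-1)\big)\,N_0+\chi(r-1)\operatorname{sgn}(z)\,\del_z ,
\]
which is vertical for $r\geq3$. Orient $\Sigma_\e$ by the unit normal which extends $N_0$, and let $\omega$ be the normal component of $Z$. Then $c\leq\omega\leq1$.

The area element of $X_w(p):=p+w(p)Z(p)$ is $F(p,w,\nabla w)$ times that of $\Sigma_\e$, where $F(p,\sigma,\xi)$ is the Jacobian of the linear map
\[
T_p\Sigma_\e\ni\tau\longmapsto\tau+\sigma\,dZ(\tau)+(\xi\cdot\tau)\,Z .
\]
For small $(\sigma,\xi)$, the function $F$ is smooth, with bounds independent of $p$ and $\e$. \emph{It does not depend on $\sigma$ where $r\geq3$.} Using an orthonormal basis whose first vector is parallel to $\xi$, we find
\[
F(p,0,\xi)=\sqrt{(1+\xi\cdot Z)^2+\omega^2|\xi|^2},\qquad\text{hence}\qquad F_{\xi\xi}(p,0,0)=\omega^2I .
\]

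If $\nabla w$ and $w|_K$ are uniformly small, $X_w$ is an immersion transverse to $Z$. It is then minimal if and only if $\int(F_\sigma\,v+F_\xi\cdot\nabla v)=0$ for all compactly supported $v$, the derivatives of $F$ being evaluated at $(p,w,\nabla w)$. Expanding $(F_\sigma,F_\xi)$ at $(p,0,0)$ and integrating by parts, we write this condition as
\begin{equation}\label{eq:main}
\int h\,v+\cB(w,v)+\int\big(Q_0(w)\,v+Q_1(w)\cdot\nabla v\big)=0 .
\end{equation}
Here $Q=(Q_0,Q_1)$ is the remainder in the first order Taylor expansion of $(F_\sigma,F_\xi)$,
\[
\cB(w,v):=\int\big(\omega^2\,\nabla w\cdot\nabla v-q\,w\,v\big),
\]
and, with the derivatives of $F$ now evaluated at $(p,0,0)$,
\[
h:=F_\sigma-\dv F_\xi,\qquad q:=\dv F_{\sigma\xi}-F_{\sigma\sigma}.
\]
Both $q$ and $Q_0(w)$ are supported in $K$. Moreover $q$ is an even function of $s$ alone, and does not depend on $\e$.

The same definitions make sense on the whole of $C_1$. Since $C_1$ is minimal, its second variation in the direction $wZ$ only involves the normal component $\omega w$. Therefore
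\begin{equation}\label{eq:L}
\cL w:=\dv(\omega^2\nabla w)+q\,w=\omega\,J(\omega w)\qquad\text{on } C_1 .
\end{equation}

\begin{definition}
The space $\cH_\e$ consists of the invariant functions $w\in H^1_{loc}(\Sigma_\e)$ for which
\[
\|w\|_{\cH}^2:=\int\omega^2\,|\nabla w|^2+\int_Kw^2
\]
is finite. The space $\cE_\e\subset\cH_\e$ consists of those for which
\[
\|w\|_{\cE}:=\|w\|_{\cH}+\|\nabla w\|_{\cC^{0,\alpha}}
\]
is finite.
\end{definition}

By Poincar\'e's inequality, $\|w\|_{\cH}$ controls the $H^1$ norm of $w$ on each compact set. Hence $\cH_\e$ is a Hilbert space and $\cE_\e$ is a Banach space. We also have $\|w\|_{\cC^{1,\alpha}(K)}\leq c\,\|w\|_{\cE}$. No decay is imposed on $w$ itself. In particular \emph{the constant $1$ belongs to $\cH_\e$, and its norm does not depend on $\e$}.

\begin{lemma}\label{le:1}
The function $h$ has compact support, $|h|\leq c\,\e^n$, and
\begin{equation}\label{eq:h}
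\Big|\int h\,v\,\Big|\leq c\,\e^{\frac{n-2}{2}}\,\|v\|_{\cH}\qquad\text{for all } v\in\cH_\e .
\end{equation}
For $w,w'$ in a ball about $0$ in $\cE_\e$, whose radius does not depend on $\e$,
\begin{equation}\label{eq:Q}
\|Q(w)-Q(w')\|_{L^2\cap\,\cC^{0,\alpha}}\leq c\,\big(\|w\|_{\cE}+\|w'\|_{\cE}\big)\,\|w-w'\|_{\cE}.
\end{equation}
\end{lemma}
{\bf Proof~:} The function $h$ represents the first variation of the area of $\Sigma_\e$ along $Z$. Thus $h=0$ on $K$, and $h\,d\!\vol=-\dv a(Du_\e)\,dx$ on each sheet. It is supported over $\e^{-1}\Omega$, where
\[
\Omega:=\{r\geq\rho,\ r_1\leq2\}\subset Y_1
\]
is a fixed compact, connected, smooth domain. The bound $|h|\leq c\,\e^n$ follows from (\ref{eq:ue}) and gives $\|h\|_{L^2}\leq c\,\e^{n/2}$. By (\ref{eq:flux}) and the divergence theorem, $h$ has integral $0$ on each sheet. We may therefore subtract from $v$ its mean $\bar v$ over $\e^{-1}\Omega$, and (\ref{eq:h}) follows from the rescaled Poincar\'e inequality
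\[
\|v-\bar v\|_{L^2(\e^{-1}\Omega)}\leq c\,\e^{-1}\,\|Dv\|_{L^2(\e^{-1}\Omega)} .
\]

Next, let $w_t:=w'+t(w-w')$ and let $F''$ be the Hessian of $F$ in $(\sigma,\xi)$. Then $Q(w)-Q(w')$ is obtained by applying the matrix
\[
\int_0^1\big(F''(p,w_t,\nabla w_t)-F''(p,0,0)\big)\,dt
\]
to $(w-w',\nabla(w-w'))$. Where $r\geq3$, only the gradients occur in this expression. So the matrix has $\cC^{0,\alpha}$ norm at most $c\,(\|w\|_{\cE}+\|w'\|_{\cE})$, and the quantities it multiplies are bounded by $c\,\|w-w'\|_{\cE}$ in $L^2$ and in $\cC^{0,\alpha}$. \hfill$\Box$

\subsection{Linear analysis}

All we need to know about the catenoid is that it has no symmetric Jacobi field with finite energy and zero flux.

\begin{lemma}\label{le:2}
Let $w$ solve $\cL w=0$ on $C_1$, with $w(s,\theta)=w(-s,\theta)=w(s,-\theta)$. If $\nabla w\in L^2(C_1)$ and $\int_Kq\,w=0$, then $w=0$.
\end{lemma}
{\bf Proof~:} Let $e$ be a normalized eigenfunction of $-\Delta_{S^{n-1}}$ with eigenvalue $\lambda$. It suffices to show that $w_e(s):=\int_{S^{n-1}}w(s,\cdot)\,e$ vanishes. By (\ref{eq:L}), $f:=\omega\,w_e$ is an even solution of
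\begin{equation}\label{eq:ode}
(\varphi^{n-2}f')'-\lambda\,\varphi^{n-2}f+n(n-1)\,\varphi^{-n}f=0 .
\end{equation}

\noindent{\em Case 1~: $\lambda=0$.} The even solutions of (\ref{eq:ode}) are the multiples of $X_0\cdot N_0$, the Jacobi field of dilations. Hence, for some $\kappa\in\R$ and all $r\geq3$,
\[
w_e=\kappa\,(u_0-r\,u_0'),\qquad \del_rw_e=-\kappa\,r\,u_0''.
\]
Integrate $\cL w_e=0$ over $K$. Since $\int_Kq\,w_e=0$ and $w_e$ is even, we get $\del_rw_e=0$ at $r=4$. As $u_0''<0$, this forces $\kappa=0$.

\medskip

\noindent{\em Case 2~: $\lambda=n-1$.} Here $e$ is odd in $\theta$, so $w_e=0$.

\medskip

\noindent{\em Case 3~: $\lambda>n-1$.} The function $\varphi^{1-n}$, which comes from horizontal translations, solves (\ref{eq:ode}) with $n-1$ in place of $\lambda$. Writing $f=\varphi^{1-n}g$, we obtain
\[
(\varphi^{-n}g')'=(\lambda-n+1)\,\varphi^{-n}g,\qquad g'(0)=0 .
\]
If $f\not\equiv0$, we may assume that $g(0)>0$. Then $g$ and $\varphi^{-n}g'$ are positive and increasing for $s>0$. Since $\varphi$ is comparable to $e^s$ for $s>0$, we deduce for large $s$ that $g'\geq c\,\varphi^n$, then $g\geq c\,\varphi^n$, and so $w_e\geq c\,\varphi$. This is impossible, because the angular part of the energy gives
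\[
\lambda\int_\R w_e^2\,\varphi^{n-2}\,ds\leq\int_{C_1}|\nabla w|^2<\infty .
\]
Hence $w_e=0$ in this case as well. \hfill$\Box$

\begin{proposition}\label{pr:1}
Let $\e$ be small. Let $f_0$ be a bounded invariant function with compact support, let $f_1\in L^2\cap\cC^{0,\alpha}$ be an invariant vector field, and set $\ell(v):=\int(f_0\,v+f_1\cdot\nabla v)$. There is a unique $w\in\cH_\e$ such that $\cB(w,v)=\ell(v)$ for all $v\in\cH_\e$, and
\[
\|w\|_{\cE}\leq c\,\big(\|\ell\|_{\cH^*}+\|f_0\|_{L^\infty}+\|f_1\|_{\cC^{0,\alpha}}\big).
\]
\end{proposition}
{\bf Proof~:} We have
\begin{equation}\label{eq:B}
\cB(w,v)=\langle w,v\rangle_{\cH}-\int_K(1+q)\,w\,v .
\end{equation}
By Rellich's theorem, $\cB$ is thus represented by the identity plus a compact operator. Existence and uniqueness will follow from the Fredholm alternative once we prove that, for small $\e$,
\begin{equation}\label{eq:apriori}
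\|w\|_{\cH}\leq c\,\|\cB(w,\cdot)\|_{\cH^*}\qquad\text{for all } w\in\cH_\e .
\end{equation}

If this fails, there are $\e_j\to0$ and $w_j\in\cH_{\e_j}$ with $\|w_j\|_{\cH}=1$ and $\|\cB(w_j,\cdot)\|_{\cH^*}\to0$. Each compact subset of $C_1$ lies in $\Sigma_{\e_j}$ for large $j$. A subsequence therefore converges, weakly in $H^1_{loc}(C_1)$ and strongly in $L^2(K)$, to an invariant function $w$ with $\nabla w\in L^2(C_1)$. It satisfies $\cB(w,v)=0$ for all invariant $v$ with compact support, hence for all $v$ with compact support by averaging over $\mathfrak G$. So $w$ is smooth and $\cL w=0$. Testing against the constant $1$ gives
\[
\int_Kq\,w=-\lim_{j\to\infty}\cB(w_j,1)=0 .
\]
By Lemma~\ref{le:2}, $w=0$. But then (\ref{eq:B}) yields
\[
1=\cB(w_j,w_j)+\int_K(1+q)\,w_j^2\longrightarrow0 .
\]
This contradiction proves (\ref{eq:apriori}).

It remains to bound $\nabla w$ in $\cC^{0,\alpha}$, where $w$ now denotes the solution. By averaging again, $\cL w=\dv f_1-f_0$ weakly on $\Sigma_\e$. We apply (A) on coordinate balls $B$ of a fixed small radius. If $B$ meets $K$, then $\|w\|_{L^2(B)}\leq c\,\|w\|_{\cH}$. If it does not, then $q=0$ on $B$, and we apply (A) to $w$ minus its mean over $B$, whose $L^2(B)$ norm is at most $c\,\|w\|_{\cH}$. Together with (\ref{eq:apriori}), this gives the estimate. \hfill$\Box$

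\subsection{The nonlinear problem}

We now solve (\ref{eq:main}) against all test functions of finite energy, and not only those with compact support. This will be used in the next section.

\begin{proposition}\label{pr:2}
For small $\e$ there is a smooth function $w_\e\in\cE_\e$, depending continuously on $\e$, which satisfies (\ref{eq:main}) for all $v\in\cH_\e$ and
\begin{equation}\label{eq:w}
\|w_\e\|_{\cE}\leq c\,\e^{\frac{n-2}{2}} .
\end{equation}
The immersion $X_{w_\e}$ is minimal.
\end{proposition}
{\bf Proof~:} For small $w\in\cE_\e$, let $\cN(w)$ be the solution given by Proposition~\ref{pr:1} for $f_0=-h-Q_0(w)$ and $f_1=-Q_1(w)$. Since $Q_0$ is supported in $K$, the $L^2$ norm of $Q(w)-Q(w')$ controls the norm of the corresponding functional on $\cH_\e$. Lemma~\ref{le:1} therefore gives
\[
\|\cN(0)\|_{\cE}\leq c\,\e^{\frac{n-2}{2}},\qquad
\|\cN(w)-\cN(w')\|_{\cE}\leq c\,\big(\|w\|_{\cE}+\|w'\|_{\cE}\big)\,\|w-w'\|_{\cE}.
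\]
So $\cN$ is $\frac12$-Lipschitz on a closed ball about $0$ whose radius does not depend on $\e$. Because $n\geq3$, it maps this ball into itself when $\e$ is small. Its fixed point $w_\e$ satisfies $\|w_\e\|_{\cE}\leq2\,\|\cN(0)\|_{\cE}$, which is (\ref{eq:w}). By averaging, (\ref{eq:main}) holds for all compactly supported $v$. Hence $w_\e$ is smooth by (A), and $X_{w_\e}$ is minimal.

For $\e'$ close to $\e$, identify $\Sigma_\e$ with $\Sigma_{\e'}$ by equivariant diffeomorphisms, smooth in $\e'$, which are the identity for $r\leq5$ and cover $x\mapsto(\e/\e')\,x$ for $r\geq6$. The function spaces are then identified, the support of $h$ stays in a fixed compact set, and the coefficients of (\ref{eq:main}) vary continuously with $\e'$ in every uniform $\cC^j$ norm. So the contraction $\cN$ and its fixed point depend continuously on $\e'$. \hfill$\Box$

\section{Behavior at infinity}

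The correction tends exponentially fast to a small constant.

\begin{proposition}\label{pr:3}
There are $\mu>0$, independent of $\e$, and $b_\e\in\R$ such that
\[
|b_\e|\leq c\,\e^{\frac{n-2}{2}}\qquad\text{and}\qquad
|w_\e-b_\e|\leq c\,\e^{\frac{n-2}{2}}\,e^{-\mu\e r_1}\quad\text{on }\Sigma_\e\setminus K .
\]
\end{proposition}
{\bf Proof~:} We write $w=w_\e$.

\medskip

{\bf Step 1~: Decay of the energy.} For integers $j\geq0$, set
\[
I_j:=\int_{\{\e r_1\geq j\}}|\nabla w|^2,\qquad A_j:=\Sigma_\e\cap\{j\leq\e r_1\leq j+1\}.
\]
Let $j\geq2$. By invariance, $w|_{A_j}$ is a function of $(r_1,x_2)\in\e^{-1}([j,j+1]\times P)$. On this convex set the density $r_1^{k-1}$ varies by a factor at most $2^{k-1}$. Poincar\'e's inequality thus provides a constant $\bar w_j$ such that
\[
\|w-\bar w_j\|_{L^2(A_j)}\leq c\,\e^{-1}\,\|\nabla w\|_{L^2(A_j)},
\]
with $c$ independent of $j$.

The function $v:=\chi(\e r_1-j+1)\,(w-\bar w_j)$ belongs to $\cH_\e$, and $h$, $q$ and $Q_0(w)$ vanish on its support. So (\ref{eq:main}) reads
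\[
\int W\cdot\nabla v=0,\qquad W:=\omega^2\,\nabla w+Q_1(w).
\]
On this support $\omega$ is close to $1$ and $|Q_1(w)|\leq c\,|\nabla w|^2$. By (\ref{eq:w}), we have there $W\cdot\nabla w\geq\frac12|\nabla w|^2$ and $|W|\leq2\,|\nabla w|$. It follows that
\[
I_{j+1}\leq c\,\e\int_{A_j}|w-\bar w_j|\,|\nabla w|\leq c\,(I_j-I_{j+1}),
\]
that is, $I_{j+1}\leq\frac{c}{1+c}\,I_j$. With (\ref{eq:w}), this gives $\mu>0$ such that
\begin{equation}\label{eq:I}
I_j\leq c\,\e^{n-2}\,e^{-n\mu j}\qquad\text{for all } j\geq0 .
\end{equation}

{\bf Step 2~: Pointwise decay.} We view the restriction of $w$ to the upper sheet as a function on $\{r\geq4\}\subset Y_\e$, and extend it to $\{r\leq4\}$ so that it is homogeneous of degree one there. The extension, still called $w$, is $O(k)$ invariant, vanishes at the origin, and satisfies $|Dw|\leq c\,\e^{\frac{n-2}{2}}$ by (\ref{eq:w}).

Fix a unit vector $\nu\in\R^k$ and consider, for $j\geq0$, the convex sets
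\[
\Omega_j:=\e^{-1}\big(\{|x_1-j\nu|<1\}\times P\big).
\]
They are all similar, so the constant in (B) depends neither on $j$ nor on $\e$. We split the integral in (B) at $|x-y|=\delta$, and use the Cauchy--Schwarz inequality on the outer part. Since $n\geq3$, we obtain
\[
\operatorname*{osc}_{\Omega_j}w\leq c\,\Big(\delta\,\|Dw\|_{L^\infty}+\delta^{1-\frac n2}\,\|Dw\|_{L^2(\Omega_j)}\Big).
\]
For $\delta=e^{-\mu j}$, (\ref{eq:I}) shows that the right hand side is at most $c\,\e^{\frac{n-2}{2}}e^{-\mu j}$. Now $0\in\Omega_0$, consecutive sets $\Omega_j$ overlap, and $O(k)$ moves any point of $Y_\e$ into some $\Omega_j$ with $|j-\e r_1|<1$. Summing the geometric series, we see that $w$ has a limit $b_\e$ as $r_1\to\infty$ and that both estimates hold. \hfill$\Box$

\section{Proof of the main result}

We define
\[
S_\e:=\e\,X_{w_\e}(\Sigma_\e)\subset\R^{n-m}\times T^m\times\R .
\]
By Proposition~\ref{pr:2}, this is a continuous family of connected, invariant, immersed minimal hypersurfaces. Each is the union of the neck $\e\,X_{w_\e}(K)$ and of the graphs of $\pm g_\e$ over $\{r\geq4\e\}$, where
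\[
g_\e(x):=\e\,(u_\e+w_\e)(x/\e).
\]

{\bf Proof of (i)~:} By (\ref{eq:w}), $X_{w_\e}|_K$ is $\cC^1$ close to the inclusion, so it is an embedding. It maps the interior of $K$ into $\{r<4\}$, because $Z$ is vertical for $r\geq3$. The two graphs are disjoint, since Proposition~\ref{pr:3} gives
\[
u_\e+w_\e\geq u_0(4)-c\,\e^{\frac{n-2}{2}}>0 .
\]
Hence $S_\e$ is properly embedded.

\medskip

{\bf Proof of (ii) and (iv)~:} The neck shrinks to the origin, and $0<g_\e\leq c\,\e\,(1+r_1)$ by Proposition~\ref{pr:3}. By (\ref{eq:ue}), (\ref{eq:w}) and the decay of $u_0'$, we have $Dg_\e\to0$ uniformly outside any neighborhood of the origin. This gives (ii). For fixed $R\geq4$ and small $\e$, the part of $\e^{-1}S_\e$ in $\{r\leq R\}$ is $X_{w_\e}(C_1\cap\{r\leq R\})$, and $w_\e\to0$ there in $\cC^{1,\alpha}$. This gives (iv). In both cases, interior estimates make the convergence smooth.

\medskip

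{\bf Proof of (iii)~:} For $r_1\geq2$, Proposition~\ref{pr:3} gives
\begin{equation}\label{eq:ends}
g_\e=\e\,(c_\infty+b_\e)+U_\e(r_1)+\cO\big(\e^{n/2}\,e^{-\mu r_1}\big).
\end{equation}
The remainder is the difference of two solutions of the minimal surface equation with bounded gradients. By interior estimates, its derivatives decay at the same rate. From (\ref{eq:U}) we read that, as $t\to\infty$,
\[
U_\e(t)=\gamma_\e+\left\{
\begin{array}{ll}
\beta\,(1-\beta^2)^{-1/2}\,t&\text{if } k=1,\\[1mm]
\beta\,\log t+\cO(t^{-2})&\text{if } k=2,\\[1mm]
\cO(t^{2-k})&\text{if } k\geq3,
\end{array}\right.
\]
where the constant $\gamma_\e$ is $\cO(\e^{n-1})$ and the expansions can be differentiated. We take $c_\e:=\beta\,(1-\beta^2)^{-1/2}$ if $k=1$ and $c_\e:=\beta$ otherwise, and
\[
d_\e:=\e\,(c_\infty+b_\e)+\gamma_\e=c_\infty\,\e+\cO(\e^{n/2})>0 .
\]
Then $g_\e-c_\e\zeta_m-d_\e$ decays with its derivatives, exponentially if $k=1$ and polynomially if $k\geq2$. The ends of $V_\e^\pm$ have bounded slope and curvature. Outside a compact set, these vertical graphs are therefore also normal graphs over $V_\e^\pm$, with the same decay.

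\medskip

{\bf Proof of (\ref{eq:slope})~:} When $m=n-1$, we have $\vol(T^m)=\vol(S^{n-1})$ and $\vol(S^{k-1})=2$. Hence (\ref{eq:U}) gives
\[
\frac{c_\e}{\sqrt{1+c_\e^2}}=\beta=\frac{\e^{n-1}}{2},
\]
and the proof of Theorem~\ref{th:1} is complete. \hfill$\Box$

\end{document}
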